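# Minimax Tracking of Periodic Variational Inequalities with Unknown Period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal tracking error for strongly monotone Lipschitz variational inequalities whose solutions repeat with an unknown period $k$. Let $\kappa$ be the condition number and $D_0$ the initial distance to the solutions. With one operator evaluation per round, the optimal error is $\Theta(k\kappa^2D_0^2)$, uniformly in the horizon. For long periods, we come arbitrarily close to the optimal leading constant, which is $1$. The error drops to $\Theta(k(1+\kappa/m)D_0^2)$ with $m\ge2$ evaluations, and to $\Theta(k\kappa D_0^2)$ with one evaluation if the operators themselves are periodic. Our algorithms work on any closed convex domain and need no bound on $k$ or $D_0$. The lower bounds hold in high dimension, even for randomized algorithms that know both.

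## 1. Introduction and setting.

A learner who tracks a seasonal equilibrium must learn the solution in each season, and often also the number of seasons. Hadiji, Sachs and Guzmán [HSG] formalized this problem for variational inequalities (VIs). They gave one algorithm with a single evaluation per round and logarithmic error on bounded domains, and another with many evaluations per round and constant error on $\mathbb R^d$. They asked whether the two advantages can be combined. We show that they can, and we find the optimal rates.

**Formal setting.** Let $\mathcal Z\subseteq\mathbb R^d$ be closed and convex, with Euclidean norm $\|\cdot\|$ and projection $\Pi$. A point $Z^\star\in\mathcal Z$ solves the VI of $F:\mathcal Z\to\mathbb R^d$ if $\langle F(Z^\star),Z-Z^\star\rangle\ge0$ for all $Z\in\mathcal Z$. Let $\mathcal F$ be the class of operators with
$$\langle F(Z)-F(Z'),Z-Z'\rangle\ge\mu\|Z-Z'\|^2,\qquad \|F(Z)-F(Z')\|\le L\|Z-Z'\|,$$
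where $0<\mu\le L$ are known, and put $\kappa=L/\mu$. Each $F\in\mathcal F$ has a unique solution.

In round $t$ the learner plays $Z_t\in\mathcal Z$, and then evaluates $F_t$ at $m$ adaptively chosen points. With $Z_t^\star$ the solution for $F_t$, the *tracking error* is
$$\tau_T=\sum_{t=1}^T\|Z_t-Z_t^\star\|^2 .$$
We translate the starting point to $Z_1=0$. The letter $c$ denotes universal constants.

**Definition 1.1.** The problem has *$k$-periodic solutions* if $Z^\star_{t+k}=Z^\star_t$ for all $t$, and *$k$-periodic operators* if $F_{t+k}=F_t$ for all $t$. In both cases $D_0=\max_{i\le k}\|Z_i^\star\|$. A residue class of rounds modulo the period is a *phase*.

**Summary of contributions.** For $k$-periodic solutions, Theorem 3.2 of [HSG] states a bound of order $D_0^2(\kappa^4\log K+\kappa^3k)$. It assumes $\mathcal Z=\mathbb R^d$, a known bound $K\ge k$, and $K$ evaluations per round. We remove these three assumptions and obtain the optimal rates of Table 1.

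1. Section 2 turns any contractive update rule, called once per round, into a tracker for all periods at once. The guarantee also covers solutions that are only close to periodic.
2. Section 3 saves a factor $\kappa$ when the operators are periodic, still with a single evaluation.
3. Section 4 proves the lower bounds.

| Evaluations | Periodic | Upper bound ($k,D_0$ unknown) | Lower bound ($k,D_0$ known) |
|---|---|---|---|
| $m=1$ | solutions | $(1+\varepsilon)\kappa^2\big(k+c\,\varepsilon^{-2}\log_2^2(2k)\big)$ | $k\kappa^2$ |
| $m=1$ | operators | $c\,k\kappa$ | $k(\kappa+1)/2$ |
| $m\ge2$ | either | $c\,k(1+\kappa/m)$ | $k\max\{1,\frac{\kappa+1}{2m}\}$ |

*Table 1: Worst-case value of $\tau_T/D_0^2$ over all horizons and dimensions. Here $\varepsilon\in(0,1]$ is a parameter of the algorithm.*

**Remark 1.1.** The base step size $1/L$ used for Theorem 3.2 of [HSG] is not contractive on all of $\mathcal F$. If $J$ is a quarter turn of the plane and $F=\mu I+\sqrt{L^2-\mu^2}\,J$, that step multiplies squared distances by $2-2/\kappa$. We compare with their bound as stated, and do not use it.

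### 1.1 Related work.

The closest work is [HSG], from which we take the notion of contractivity and the idea of aggregating one cyclic method per candidate period. Their path-length bound extends that of Mokhtari et al. [MSJR]. Periodic zero-sum games with a fixed equilibrium are studied in [FSSPR, F+]. The latter shows that extragradient can converge where optimistic gradient descent, which uses one evaluation, diverges.

Our aggregation builds on the $p$-norm potentials of [GLS, G]. Model selection and seasonal comparators on unbounded domains appear in [FKMS, ZCP], with regret bounds that grow with the horizon. Section 3 uses extragradient [K, T], the decrease of its residual [GLG, COZ], and anchoring with a vanishing weight, as in [D].

Guille-Escuret et al. [GIGM] proved that the rate $1-\kappa^{-2}$ is optimal for deterministic minimization under a restricted secant inequality and an error bound. Our first lower bound realizes this rate with time-varying operators in $\mathcal F$. The second adapts the classical chain construction [NY, ZHZ]. The use of random frames against randomized algorithms follows [WS], and slowly varying cutoffs appear in [GIGM].

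## 2. Tracking periodic solutions with contractive rules.

### 2.1 Contractive implies periodic tracking.

**Definition 2.1** ([HSG]). Let $0\le C<1$. A rule $\Phi$ is *$C$-contractive* over a set of operators with unique solutions if, for every $F$ in the set, with solution $Z^\star$, and every $Z\in\mathcal Z$,
$$\|\Phi(Z,F)-Z^\star\|\le C\|Z-Z^\star\|.$$

Our algorithm forms a point $X_t\in\mathbb R^d$, plays $Z_t=\Pi(X_t)$, and records the *correction* $\theta_t=\Phi(Z_t,F_t)-X_t$. Contractivity and $\|Z_t-Z_t^\star\|\le\|X_t-Z_t^\star\|$ give
$$(1-C^2)\|Z_t-Z_t^\star\|^2\le\|X_t-Z_t^\star\|^2-\|X_t+\theta_t-Z_t^\star\|^2=2\langle\theta_t,Z_t^\star-X_t\rangle-\|\theta_t\|^2. \tag{1}$$
The term $-\|\theta_t\|^2$ will pay for learning both the solutions and the period. As the scale of the solutions is unknown, every operation below is homogeneous in the corrections.

**Base algorithm.** Fix a period $j$ and a weight $b>0$. For $j$-periodic sequences $v$ in $\mathbb R^d$ and finitely supported sequences $\theta$, define
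$$\|v\|_b^2=\sum_{i=1}^j\|v_i\|^2+b\max_{i\le j}\|v_i\|^2,\qquad a_{j,b}(\theta)=\max_{\|v\|_b\le1}\sum_s\langle\theta_s,v_s\rangle .$$
Equivalently,
$$a_{j,b}(\theta)^2=\max_v\Big\{2\sum_s\langle\theta_s,v_s\rangle-\|v\|_b^2\Big\}. \tag{2}$$
In round $t$, the base algorithm $(j,b)$ solves (2) for $(\theta_1,\dots,\theta_{t-1})$. It reports the *score* $a_{j,b}$ and the *proposal* $\hat v_t$, where $\hat v$ is the maximizer.

This maximizer is explicit. If $\Theta_i$ is the sum of the past corrections in phase $i$, then $\hat v_i$ is the projection of $\Theta_i$ onto the ball of radius $r$, where $br=\sum_i(\|\Theta_i\|-r)_+$.

**Aggregation.** Given $N$ scores $a_i$ and proposals $x_i$, the operation $\mathrm{Agg}_p$ reports
$$a=\Big(\frac1N\sum_ia_i^p\Big)^{1/p},\qquad x=\frac1N\sum_i\Big(\frac{a_i}a\Big)^{p-2}x_i,$$
with $x=0$ if $a=0$. We nest this operation over growing groups of periods. Fix $\varepsilon\in(0,1]$, let $N_{-1}=1$, and for $n\ge0$ put
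$$N_n=2^{2^n},\qquad I_n=\{N_{n-1},\dots,N_n-1\},\qquad p_n=\frac{16\cdot3^n}{\varepsilon},\qquad b_n=\frac{256\cdot4^n}{\varepsilon^2}.$$

> **Algorithm 1.** In round $t$, let $\nu$ be such that $t\in I_\nu$.
> 1. Node $\nu+1$ is the base algorithm $(N_\nu,b_{\nu+1})$.
> 2. For $n=\nu,\dots,0$, node $n$ applies $\mathrm{Agg}_{p_n}$ to node $n+1$ and the base algorithms $(j,b_n)$, $j\in I_n$.
> 3. Let $x_t$ be the proposal of node $0$, and set $X_t=x_t/(1+3\varepsilon/8)$.
> 4. Play $Z_t=\Pi(X_t)$ and record $\theta_t=\Phi(Z_t,F_t)-X_t$.

The algorithm calls $\Phi$ once per round and does not need to know $C$. Its other computations take time polynomial in $t$ and $d$.

**Theorem 2.1.** *Suppose that $\Phi$ is $C$-contractive over $\{F_t\}$. For every $T$, every $k$, and every $k$-periodic sequence $(U_t)$ in $\mathbb R^d$, Algorithm 1 satisfies*
$$(1-C^2)\,\tau_T\le(1+\varepsilon)\Big(\sum_{i=1}^k\|U_i\|^2+\frac{2^{10}\log_2^2(2k)}{\varepsilon^2}\max_{i\le k}\|U_i\|^2\Big)+\frac{11}{\varepsilon}\sum_{t=1}^T\|Z_t^\star-U_t\|^2 .$$

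The solutions need not be periodic here. For example, the error is bounded whenever their distances to some cycle are square-summable.

For the proof, fix a round $t$ and let $a(h)$ be the score of a node on $(\theta_1,\dots,\theta_{t-1},h)$. Call a node with proposal $x$ *$(\ell,\sigma)$-regular* if, for all $h$,
$$|a(h)-a(0)|\le\ell\|h\|,\qquad a(h)^2\le a(0)^2+2\langle x,h\rangle+\sigma\|h\|^2 .$$

**Lemma 2.1.** *The base algorithm $(j,b)$ is $(b^{-1/2},1)$-regular. For $p>2$, applying $\mathrm{Agg}_p$ to $(\ell,\sigma)$-regular nodes gives an $(\ell,\sigma+p\ell^2)$-regular node.*

*Proof.* The function $a_{j,b}$ is a seminorm, and $\|v\|_b\ge\sqrt b\,\|v_t\|$. This gives the Lipschitz bound. Let $Q$ be the objective in (2) for $h=0$. By strong concavity, $Q(v)\le Q(\hat v)-\|v_t-\hat v_t\|^2$, so
$$Q(v)+2\langle h,v_t\rangle\le a(0)^2+2\langle h,\hat v_t\rangle+\|h\|^2 .$$
Maximizing over $v$ proves the first claim.

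For the second, write $|y|_p=(\frac1N\sum_i|y_i|^p)^{1/p}$, $y_i=a_i(0)$ and $y_i'=a_i(h)$. Then $|y'-y|_p\le\ell\|h\|$, which gives the Lipschitz bound. The standard smoothness inequality for squared $p$-norms [BCL, G] reads
$$|y'|_p^2\le|y|_p^2+2\sum_iw_iy_i(y_i'-y_i)+(p-1)|y'-y|_p^2,\qquad w_i=\frac1N\Big(\frac{y_i}{|y|_p}\Big)^{p-2},$$
with $w=0$ if $y=0$. Jensen's inequality gives $\sum_iw_i\le1$. Moreover,
$$2y_i(y_i'-y_i)\le y_i'^2-y_i^2\le2\langle x_i,h\rangle+\sigma\|h\|^2 .$$
Since $x=\sum_iw_ix_i$, the claim follows. ∎

*Proof of Theorem 2.1.* By Lemma 2.1 and downward induction, node $n$ is $(b_n^{-1/2},1+\sum_{i\ge n}p_i/b_i)$-regular. Note that $\sum_{i\ge0}p_i/b_i=\varepsilon/4$.

Let $A_t$ be the score of node $0$ in the tree of round $t$, evaluated on $(\theta_1,\dots,\theta_t)$, and let $A_0=0$. The tree changes only at the rounds $t=N_\nu$. There, the base algorithm $(N_\nu,b_{\nu+1})$ is replaced by an aggregate of base algorithms $(j,b)$ with $j\ge N_\nu$ and $b\ge b_{\nu+1}$. On the past corrections, $a_{j,b}$ is the same for all $j\ge N_\nu$ and is non-increasing in $b$. Hence the replacement cannot increase the score of node $0$, and
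$$A_t^2\le A_{t-1}^2+2\langle x_t,\theta_t\rangle+(1+\varepsilon/4)\|\theta_t\|^2 .$$
Put $\sigma=1+3\varepsilon/8$, so that $x_t=\sigma X_t$ and $1-(1+\varepsilon/4)/\sigma\ge\varepsilon/11$. Summing over $t$ and using (1),
$$(1-C^2)\tau_T\le2\sum_{t\le T}\langle\theta_t,U_t\rangle-\frac{A_T^2}{\sigma}+\sum_{t\le T}\Big(2\langle\theta_t,Z_t^\star-U_t\rangle-\frac{\varepsilon}{11}\|\theta_t\|^2\Big). \tag{3}$$
The last sum is at most $\frac{11}\varepsilon\sum_t\|Z_t^\star-U_t\|^2$.

We may assume $k\le T$. Otherwise, replace $U$ by the $T$-periodic sequence with the same first $T$ terms, which does not increase the claimed bound. Let $k\in I_n$. The base algorithm $(k,b_n)$ belongs to the tree of round $T$, and node $i$ has at most $N_i$ children. Since $\prod_{i\ge0}N_i^{1/p_i}=2^{3\varepsilon/16}$,
$$\sum_{t\le T}\langle\theta_t,U_t\rangle\le a_{k,b_n}(\theta_1,\dots,\theta_T)\,\|U\|_{b_n}\le2^{3\varepsilon/16}A_T\|U\|_{b_n}.$$
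Maximizing over $A_T$ bounds the first two terms of (3) by $\sigma2^{3\varepsilon/8}\|U\|_{b_n}^2$. Finally, $\sigma2^{3\varepsilon/8}\le2^\varepsilon\le1+\varepsilon$, and $2^n\le2\log_2(2k)$ gives $b_n\le2^{10}\varepsilon^{-2}\log_2^2(2k)$. ∎

### 2.2 Examples of contractive rules.

Both examples are classical.

**Example 2.1** (One evaluation). For $F\in\mathcal F$, the map $Z\mapsto\Pi(Z-\eta F(Z))$ fixes $Z^\star$, and its squared Lipschitz constant is at most $1-2\eta\mu+\eta^2L^2$. Taking $\eta=\mu/L^2$ gives $1/(1-C^2)=\kappa^2$.

**Example 2.2** ($m\ge2$ evaluations). Let $\eta=1/(2L)$, $W=\Pi(Z-\eta F(Z))$ and $Z^+=\Pi(Z-\eta F(W))$. The optimality conditions of the two projections give
$$\|Z^+-Z^\star\|^2\le\|Z-Z^\star\|^2-\|Z-W\|^2-\|W-Z^+\|^2+2\eta\langle F(Z)-F(W),Z^+-W\rangle-2\eta\langle F(W),W-Z^\star\rangle .$$
For $F\in\mathcal F$, it follows that
$$\|Z^+-Z^\star\|^2\le\|Z-Z^\star\|^2-\tfrac34\|Z-W\|^2-\tfrac1\kappa\|W-Z^\star\|^2\le\Big(1-\frac1{\kappa+4/3}\Big)\|Z-Z^\star\|^2 .$$
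Taking $\lfloor m/2\rfloor$ such steps gives, by Bernoulli's inequality,
$$\frac1{1-C^2}\le1+\frac{\kappa+1/3}{\lfloor m/2\rfloor}\le1+\frac{4\kappa}m .$$

Choosing $U_t=Z_t^\star$ in Theorem 2.1 yields the following.

**Corollary 2.1.** *Let $F_t\in\mathcal F$ have $k$-periodic solutions. With one evaluation per round, made at the played point, Algorithm 1 satisfies for all $T$*
$$\tau_T\le(1+\varepsilon)\,\kappa^2D_0^2\Big(k+\frac{2^{10}\log_2^2(2k)}{\varepsilon^2}\Big).$$
*With $m\ge2$ evaluations, the same bound holds with $1+4\kappa/m$ in place of $\kappa^2$. For $\varepsilon=1$, these bounds are at most $c\,k\kappa^2D_0^2$ and $c\,k(1+\kappa/m)D_0^2$.*

### 2.3 Drifting cycles.

When a radius containing the solutions is known, the cycle may also drift. Define
$$P_T^{(k)}=\sum_{t=k+1}^T\|Z_t^\star-Z_{t-k}^\star\|^2 .$$

**Theorem 2.2.** *Suppose that $\Phi$ is $C$-contractive over $\{F_t\}$ and $\|Z_t^\star\|\le D$ for all $t$, with $C$ and $D>0$ known. There is an algorithm that calls $\Phi$ once per round and satisfies, for all $T$,*
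$$\tau_T\le\min_{k\ge1}\Big\{\frac{64\,kD^2}{1-C^2}+\frac{256\,P_T^{(k)}}{(1-C^2)^2}\Big\}.$$

The term $k=1$ is the path-length bound of [HSG, Theorem 2.1], up to constants and with $D$ in place of the initial distance. The proof is in Appendix A.

## 3. Periodic operators and a single evaluation.

If the operators repeat, the two evaluations of an extragradient step can be made in different cycles. The difficulty is that the period is unknown. Under a wrong guess, the solver receives answers from different operators, and its iterates may leave the scale $D_0$. We therefore use a solver that tests every answer. A *history* is the list of answers it has received so far.

**Lemma 3.1** (A self-checking solver). *There are a deterministic solver $\mathcal S$, with queries in $\mathcal Z$, and numbers $\delta_n$ with $\sum_n\delta_n^2\le c\kappa$, such that the following hold.*

*(a) If all answers come from one operator in $\mathcal F$, no test fails.*

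*(b) Suppose that each query is answered by some operator in $\mathcal F$ whose solution has norm at most $D$. The operator may change between queries, and $\mathcal S$ does not know $D$. If the first $n-1$ answers pass their tests, then the $n$-th query is within $12D$ of the solution of the operator that answers it. If the $n$-th answer also passes, this distance is at most $\delta_nD$.*

The solver and the proof are in Appendix B.

> **Algorithm 2.** For stages $K=1,2,4,\dots$:
> 1. Let $H_t$ be the empty history for all $t\in\mathbb Z$.
> 2. In each round $t$ of the next block of $2K$ rounds, play the query $Z_t$ that $\mathcal S$ makes after $H_t$. Append $F_t(Z_t)$ to $H_t$ to obtain $H_t^+$.
> 3. If some answer in the block fails its test, or if the word formed by the $2K$ histories $H_t^+$ has no period $p\le K$, go to the next stage. Otherwise, take the least such $p$, let $(H_t)_{t\in\mathbb Z}$ be the $p$-periodic extension of this word, and return to step 2.

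**Theorem 3.1.** *If the operators $F_t\in\mathcal F$ are $k$-periodic, Algorithm 2 satisfies $\tau_T\le c\,k\kappa D_0^2$ for all $T$.*

*Proof.* Consider any stage $K$, including those with $K<k$. In its $n$-th block, each $H_t$ consists of $n-1$ answers that passed their tests. Each of them is the value of some $F_s$ at the corresponding query. Lemma 3.1(b) therefore applies with $D=D_0$. A block in which all tests pass costs at most $2K\delta_n^2D_0^2$. At most one block contains a failure, and it costs at most $2K\cdot144D_0^2$. So the whole stage costs at most $cK\kappa D_0^2$.

We claim that a stage with $K\ge k$ never ends. We use the theorem of Fine and Wilf [FW]: two sequences on $\mathbb Z$ with periods $p$ and $k$ are equal if they agree on $p+k$ consecutive indices.

Extend $(F_t)$ periodically to $\mathbb Z$. Suppose that, at the start of a block, every $H_t$ is the history of $\mathcal S$ after $n-1$ queries to the single operator $F_t$. This holds for the first block. Then no test fails, by Lemma 3.1(a). The word $(H_t^+)$ is a window of the $k$-periodic sequence of histories after $n$ queries, so it has a period $p\le K$. As $p+k\le2K$, its extension equals that sequence, and the induction continues.

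Only stages with $K<2k$ are therefore run. Summing their costs proves the theorem. ∎

## 4. Main negative result: matching lower bounds.

Here $\mathcal Z=\mathbb R^d$ and $\kappa>1$. (For $\kappa=1$, the first $k$ rounds already give the lower bounds of Table 1.) Algorithms may know $k$ and $D_0$, and may evaluate $F_t$ away from the played point.

**Theorem 4.1.** *Fix $k,n\ge1$ and $D>0$, and consider one of two settings:*

*(a) $m=1$, $k$-periodic solutions, and $q=1-\kappa^{-2}$;*

*(b) any $m\ge1$, $k$-periodic operators, and $q=(\kappa-1)/(\kappa+1)$.*

*Put $B=kD^2\sum_{l=0}^{n-1}q^{ml}$. If $d>(2m+1)n$, then for every deterministic algorithm there is an instance with $F_t\in\mathcal F$, $D_0=D$ and $\tau_{kn}\ge B$. If $B'<B$ and $d$ is large enough, then for every randomized algorithm there is such an instance, fixed in advance, with $\mathbb E\,\tau_{kn}\ge B'$.*

The proof is in Appendix C. As $n\to\infty$, the bound $B$ tends to $k\kappa^2D^2$ in case (a). In case (b) it tends to
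$$\frac{kD^2}{1-q^m}\ge kD^2\max\Big\{1,\frac{\kappa+1}{2m}\Big\}.$$
This completes Table 1. Against deterministic algorithms, a constant fraction of these limits is reached in dimension $O(\kappa^2)$ in case (a), and $O(\kappa+m)$ in case (b).

The last term of Theorem 2.1 also has the right order for Example 2.1.

**Proposition 4.1.** *Let $m=1$ and $d>3T$. For every deterministic algorithm, there are $F_t\in\mathcal F$ and a point $U$ with $\|U\|\le D$ such that*
$$\tau_T\ge TD^2=\kappa^2\sum_{t\le T}\|Z_t^\star-U\|^2 .$$

## 5. Discussion, limitations and future work.

In every setting of Table 1, not knowing the period and the scale costs at most a constant factor. With periodic solutions, a second evaluation improves the error by a factor of order $\kappa$. With periodic operators, it improves the error by at most a constant factor.

The leading constant is identified only in the first row, for large $k$. The lower bounds need high dimension, and we do not determine the optimal error for small $d$. Algorithm 2 relies on exact equality of repeated evaluations. We do not know whether the known radius can be removed from Theorem 2.2. Finally, the logarithmic bound of [HSG, Theorem 3.1] needs no Lipschitz assumption, and we do not improve it in that generality.

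## Appendix A. Proof of Theorem 2.2.

We use quadratic surrogates, as in [HSG, Section 3.1], built here from the corrections. Put $\rho=1-C^2$, $\theta_t=\Phi(Z_t,F_t)-Z_t$, and
$$h_t(x)=-2\langle\theta_t,x-Z_t\rangle+\tfrac\rho2\|x-Z_t\|^2 .$$
Let $\mathcal B=\{Z\in\mathcal Z:\|Z\|\le D\}$. For each $j\ge1$, set $x_t^{(j)}=0$ for $t\le j$, and
$$x_{t+j}^{(j)}=\mathrm{Proj}_{\mathcal B}\big(x_t^{(j)}-\tfrac18\nabla h_t(x_t^{(j)})\big).$$
With $\lambda=1/(16D^2)$, play
$$Z_t=\sum_j\pi_{t,j}x_t^{(j)},\qquad \pi_{t,j}\propto2^{-j}\exp\Big(-\lambda\sum_{s<t}h_s(x_s^{(j)})\Big).$$
All $j\ge t$ share the same past, so this is a finite computation.

Inequality (1) with $X_t=Z_t$ gives
$$\tfrac\rho2\tau_T+\sum_t\|\theta_t\|^2\le-\sum_th_t(Z_t^\star). \tag{4}$$

Fix $k$ and write $x_t=x_t^{(k)}$. Under $\pi_t$, the quantity $2\langle\theta_t,x_t^{(j)}-Z_t\rangle$ has mean zero and absolute value at most $4D\|\theta_t\|$. Hoeffding's lemma yields
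$$\sum_j\pi_{t,j}e^{-\lambda h_t(x_t^{(j)})}\le e^{8\lambda^2D^2\|\theta_t\|^2}.$$
Multiplying over $t$ and keeping only the weight of $k$, we get
$$-\sum_th_t(x_t)\le12kD^2+\tfrac12\sum_t\|\theta_t\|^2. \tag{5}$$

Next, $h_t$ is $\rho$-strongly convex, and
$$\|\nabla h_t(x_t)\|^2\le8\|\theta_t\|^2+4\rho\|x_t-Z_t^\star\|^2+4\rho\|Z_t-Z_t^\star\|^2 .$$
The usual expansion of a projected gradient step therefore gives
$$h_t(x_t)-h_t(Z_t^\star)\le4\big(1-\tfrac\rho{16}\big)\|x_t-Z_t^\star\|^2-4\|x_{t+k}-Z_t^\star\|^2+\tfrac12\|\theta_t\|^2+\tfrac\rho4\|Z_t-Z_t^\star\|^2 .$$
For $t\le k$, the first term on the right is at most $4D^2$. For $t>k$, Young's inequality bounds it by $4\|x_t-Z_{t-k}^\star\|^2+\frac{64}\rho\|Z_t^\star-Z_{t-k}^\star\|^2$. Telescoping, and combining with (4) and (5), gives
$$\tfrac\rho4\tau_T\le16kD^2+\tfrac{64}\rho P_T^{(k)}.\qquad\blacksquare$$

## Appendix B. Proof of Lemma 3.1.

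Let $\mathcal N(z)$ be the normal cone of $\mathcal Z$ at $z$, and let $\eta=1/(4L)$.

> **Solver $\mathcal S$.** Query $0$ and receive $g_0$; this answer always passes. Set $z=\Pi(-g_0/L)$, $\xi=-g_0-Lz$ and $r=\|z\|$. Query $z$, receive $g$, and test $\|g-g_0\|\le Lr$.
>
> For levels $\lambda=L,L/2,L/4,\dots$, repeat the following $\lceil15L/(\mu+\lambda)\rceil$ times, writing $v=g+\lambda z+\xi$.
> 1. Query $w=\Pi(z-\eta v)$, receive $g'$, and test $\|g'-g\|\le L\|w-z\|$.
> 2. Query $z^+=\Pi(z-\eta(g'+\lambda w))$ and receive $g^+$. Set $\xi^+=(z-z^+)/\eta-g'-\lambda w$ and $v^+=g^++\lambda z^++\xi^+$. Test $\|v^+\|^2\le\big(1-\frac{\mu+\lambda}{5L}\big)\|v\|^2$.
> 3. Replace $(z,g,\xi)$ by $(z^+,g^+,\xi^+)$.
>
> At the end of each level, replace $r$ by $\max\{r,\|z\|\}$.

By construction, $\xi\in\mathcal N(z)$ at all times.

**Part (a).** The two Lipschitz tests pass because $F\in\mathcal F$. For the remaining test, put $y=(z-z^+)/\eta$. Then $v^+-y=(F+\lambda I)(z^+)-(F+\lambda I)(w)$. Since $\Pi$ is nonexpansive and fixes $z^+$, we have $\|z^+-w\|\le\eta\|v-y\|$. As $L+\lambda\le2L$, this gives $\|v^+-y\|\le\frac12\|v-y\|$.

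Strong monotonicity of $F+\lambda I+\mathcal N$ gives $\langle v-v^+,y\rangle\ge\eta(\mu+\lambda)\|y\|^2$. Hence
$$\begin{aligned}\|v^+\|^2-\|v\|^2&=\|v^+-y\|^2-\|v-y\|^2-2\langle v-v^+,y\rangle\\&\le-\frac34\|v-y\|^2-\frac{\mu+\lambda}{2L}\|y\|^2\le-\frac{\|v\|^2}{4/3+2L/(\mu+\lambda)} .\end{aligned}$$
The test passes because $\mu+\lambda\le2L$.

**Part (b).** We first record two bounds. If $F\in\mathcal F$ has solution $u$ and $v\in F(z)+\lambda z+\mathcal N(z)$, then
$$\|z-u\|\le\frac{\|v\|+\lambda\|u\|}{\mu+\lambda},\qquad\|z\|\le\|u\|+\frac{\|v\|}\lambda. \tag{6}$$
Both follow from $\langle v-\lambda z,z-u\rangle\ge\mu\|z-u\|^2$. Rearranging gives $\langle v-\lambda u,z-u\rangle\ge(\mu+\lambda)\|z-u\|^2$, hence the first bound. The same inequality places $z$ in the ball with diameter $[u,v/\lambda]$, hence the second.

*Initialization.* Let $F$, with solution $u$, answer the first query. From $u=\Pi(u-F(u)/L)$ we get $\|z-u\|\le2D$. So $r\le3D$, and we may take $\delta_1=\delta_2=4$.

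*An invariant.* As long as the tests pass, every level starts with
$$\|z\|\le r\le3D,\qquad\|v\|\le2\lambda r .$$
This holds at the first level, where $v=g-g_0$. At the end of a level, the tests give $\|v\|\le2e^{-3/2}\lambda r\le\lambda r/2$. Applying (6) to the operator that answered at $z$ gives $\|z\|\le D+r/2\le3D$. Halving $\lambda$ changes $v$ by $\lambda z/2$, so the invariant holds again with the updated $r$. In particular, $\|v\|\le6\lambda D$ throughout each level.

*Distances.* Put $\omega=\lambda/(\mu+\lambda)$. By (6), the current point $z$ is within $7\omega D$ of the solution of the operator that answered at $z$. The same is true of $z^+$ once its answer passes. In particular, $\|z\|\le8D$. Also,
$$\|w-z\|\le\eta\|v\|\le3\omega D .$$

Suppose now that the answer at $w$ passes. Since $z=\Pi(z+\eta\xi)$,
$$\|z^+-z\|\le\eta\|g'+\lambda w+\xi\|\le\eta\big(\|v\|+2L\|w-z\|\big)\le\tfrac32\eta\|v\|\le3D .$$
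Thus every query made before a failure has norm at most $11D$, which proves the bound $12D$.

Let $F$, with solution $u$, be the operator whose answer at $w$ passed. Then $\|F(z)-g\|\le2L\|w-z\|\le\|v\|/2$, so $\|F(z)+\lambda z+\xi\|\le9\lambda D$. By (6), $\|z-u\|\le10\omega D$, and so $\|w-u\|\le13\omega D$.

We may therefore take $\delta_n=13\omega$ for each of the at most $34L/(\mu+\lambda)$ queries of level $\lambda$. Summing over the dyadic levels,
$$\sum_n\delta_n^2\le32+cL\sum_\lambda\frac{\lambda^2}{(\mu+\lambda)^3}\le32+cL\Big(\sum_{\lambda\ge\mu}\frac1\lambda+\sum_{\lambda<\mu}\frac{\lambda^2}{\mu^3}\Big)=O(\kappa).\qquad\blacksquare$$

## Appendix C. Proofs for Section 4.

### C.1 The hard operators.

Put $M=mn$ and $\beta=\sqrt{L^2-\mu^2}$. Define $\gamma\in\mathbb R^{M+1}$ by
$$\gamma_i=D\sqrt{1-q}\;q^{(i-1)/2}\quad(i\le M),\qquad\gamma_{M+1}=Dq^{M/2}.$$
A subscript such as ${\ge}i$ denotes restriction to those coordinates, so $\|\gamma_{\ge i}\|^2=D^2q^{i-1}$. For $i,j\le M$ we use the skew-symmetric matrices
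$$S^{(j)}=s_j(e_jf_j^\top-f_je_j^\top),\qquad S_i=\sum_{j\in J_i}S^{(j)},$$
with the following choices.

- In case (a), $f_j=\gamma_{>j}/\|\gamma_{>j}\|$, $s_j=\beta$, and $J_i=\{i\}$.
- In case (b), $f_j=e_{j+1}$, $s_j=\beta/2$ for $j<M$, $s_M=\frac\beta2\sqrt{1-q}$, and $J_i=\{1,\dots,M\}$.

In both cases $\|S_i\|\le\beta$, and this remains true if the terms $S^{(j)}$ are multiplied by numbers in $[0,1]$. In case (b), this follows by bounding absolute row and column sums. Moreover,
$$(\mu I+S_i)\gamma\in\mathrm{span}(e_1,\dots,e_i). \tag{7}$$
In case (a), the part beyond coordinate $i$ is $(\mu Dq^{i/2}-\beta\gamma_i)f_i$. It vanishes because $\beta=L\sqrt q$.

In case (b), $\mu\sqrt q=\frac\beta2(1-q)$. For $2\le j\le M$, coordinate $j$ equals $\gamma_{j-1}(\mu\sqrt q-\frac\beta2+\frac\beta2q)=0$. Coordinate $M+1$ equals $\mu\gamma_{M+1}-s_M\gamma_M=0$.

Give each of the $k$ phases its own matrix $V=(v_1,\dots,v_{M+1})$ with orthonormal columns in $\mathbb R^d$. The $i$-th evaluation in that phase is answered by
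$$F(z)=\mu(z-V\gamma)+VS_i(V^\top z-\gamma). \tag{8}$$
This operator belongs to $\mathcal F$, and its solution $V\gamma$ has norm $D$. In case (a) there is one evaluation per round, and in case (b) the operator does not depend on $i$. So (8) defines an instance of the required type, which we continue after round $kn$ by repeating the last cycle.

If $(V^\top z)_{\ge i}=0$, then
$$F(z)=\mu z+V\Big(\sum_{j\in J_i,\;j<i}S^{(j)}V^\top z-(\mu I+S_i)\gamma\Big). \tag{9}$$
By (7), the right side depends only on $z$ and $v_1,\dots,v_i$.

### C.2 Deterministic algorithms.

When the $i$-th query of a phase arrives, choose $v_i$ orthogonal to $v_1,\dots,v_{i-1}$ and to all queries and plays made so far in that phase. Answer by (9). Choose $v_{M+1}$ in the same way at the end. There are at most $2M+n<d$ constraints each time, and all answers agree with (8).

The play that follows $ml$ evaluations in a phase is orthogonal to every $v_i$ with $i>ml$. Its squared error is therefore at least $\|\gamma_{>ml}\|^2=D^2q^{ml}$. Summing over $l$ and over the phases gives $B$.

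### C.3 Randomized algorithms.

Carry out C.1 with parameters $\mu<\mu'<L'<L$, so close to $\mu$ and $L$ that the corresponding value of $B$ still exceeds $B'$. Let $P_j$ project onto $\mathrm{span}(e_j,f_j)$, and put $R(z)=(D^2+\|z\|^2)^{1/2}$.

For each $\alpha>0$ and all sufficiently small $\delta>0$, there is a $C^1$ function $\varphi:[0,\infty)\to[0,1]$ such that
$$\varphi=0\ \text{ on }[0,\delta],\qquad\varphi=1\ \text{ on }\Big[\min_j\frac{\gamma_j}{\sqrt2D},\infty\Big),\qquad|x\varphi'(x)|\le\alpha .$$
It suffices to let $\varphi$ increase slowly in $\log x$. In (8), replace $S_iV^\top z$ by
$$\sum_{j\in J_i}\varphi\Big(\frac{\|P_jV^\top z\|}{R(z)}\Big)S^{(j)}V^\top z .$$
All cutoffs equal $1$ at $z=V\gamma$, so this point is still a zero of $F$.

The Jacobian of $F$ is the sum of $\mu'I$, a skew-symmetric matrix of norm at most $\beta$, and at most $M$ terms from differentiating the cutoffs. Each nonzero such term has norm at most
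$$\beta\|P_jV^\top z\|\cdot\alpha\Big(\frac1{\|P_jV^\top z\|}+\frac1{R(z)}\Big)\le2\alpha\beta .$$
Hence $F\in\mathcal F$ for small $\alpha$. Formula (9), with the cutoffs for $j<i$ inserted, still depends only on $z$ and $v_1,\dots,v_i$. It is now valid whenever
$$\|(V^\top z)_{\ge i}\|\le\delta R(z). \tag{10}$$

Draw the $k$ matrices $V$ independently and uniformly, and simulate the algorithm with answers always given by this formula. Consider a query or play $z$ made after $i-1$ evaluations in its phase. It is a function of the algorithm's random seed, the other phases' matrices, and $v_1,\dots,v_{i-1}$. Conditionally on these, each remaining column is uniform on the unit sphere of a subspace of dimension at least $d-M$. Therefore
$$\mathbb E\,\frac{\|(V^\top z)_{\ge i}\|^2}{R(z)^2}\le\frac{M+1}{d-M}.$$
By Markov's inequality and a union bound, (10) holds for all queries and plays with probability tending to $1$ as $d\to\infty$, uniformly over algorithms. On this event the simulation coincides with the true run.

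On the same event, a play $z$ made after $ml$ evaluations in its phase has distance at least $Dq^{ml/2}-3\delta D$ from the solution. Indeed, if $\|z\|\le2D$, this follows from (10) and $R(z)\le3D$. Otherwise the distance is at least $D$.

Taking $\delta$ small and then $d$ large makes the expected error exceed $B'$. Some fixed choice of the matrices does at least as well as this average, which proves Theorem 4.1. ∎

### C.4 Proof of Proposition 4.1.

Use case (a) of C.1 with $M=1$ in every round, with $V=(v_t,f)$ in round $t$. Choose $v_t$ orthogonal to the play and the query of that round. The answers (9) do not depend on $f$, so we may choose $f$ at the end, orthogonal to all plays, all queries and all $v_t$.

Then $Z_t^\star=U+(D/\kappa)v_t$ with $U=D\sqrt q\,f$. This solution has norm $D$ and is orthogonal to $Z_t$. Each round therefore costs at least $D^2=\kappa^2\|Z_t^\star-U\|^2$. ∎
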